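# A short proof of Lorensen's theorems on the cohomology of solvable groups of finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorensen gave conditions under which the cohomology of a solvable group of finite rank is Černikov (for Černikov coefficients) or finite (for torsion-free coefficients). We deduce both theorems from one elementary principle: the homology of a module is controlled by the degree-zero homology of its tensor products with certain torsion-free modules. The proof uses only textbook facts. It also shows that, for Černikov coefficients, the $p$-part of the cohomology is finite for every $p$ in the spectrum of the group.

## 1. Introduction

A solvable group has *finite rank* if each abelian section has finite torsion-free rank and finite $p$-rank for every prime $p$. Its *spectrum* is the set of primes $p$ for which it has a section isomorphic to the quasicyclic group $\mathbb Z_{p^\infty}$. A *Černikov group* is a finite extension of a direct sum of finitely many quasicyclic groups.

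Let $\pi$ be a set of primes. We call a $\mathbb ZG$-module a **$\pi$-lattice** if its additive group is torsion-free of finite rank, with spectrum contained in $\pi$. It need not be finitely generated.

A solvable group $G$ of finite rank with spectrum $\pi$ belongs to Lorensen's class $\mathcal U$ if it has a nilpotent normal subgroup $N$ such that:

1. $Q=G/N$ is finitely generated and virtually abelian;
2. the torsion subgroup $T$ of $N$ has a finite $G$-invariant, $N$-central series whose infinite factors are quotients of $\pi$-lattices for $Q$.

(See the final remark for the wording of condition 2.) The following theorems are the main results of [L], whose primary result is Theorem B.

**Theorem A.** *Let $G\in\mathcal U$ have spectrum $\pi$. Let $A$ be a $\mathbb ZG$-module that is torsion-free of finite rank as an abelian group. If no nonzero submodule of $A$ is a $\pi$-lattice, then $H^n(G,A)$ and $H_n(G,A)$ are finite for all $n\ge0$.*

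**Theorem B.** *Let $G\in\mathcal U$ have spectrum $\pi$. Let $A$ be a $\mathbb ZG$-module whose additive group is a Černikov $\omega$-group, for a set of primes $\omega$. If no infinite submodule of $A$ is a quotient of a $\pi$-lattice, then $H^n(G,A)$ is a Černikov $\omega$-group for all $n\ge0$.*

### Previous work

Kropholler and Lorensen proved Theorem A for virtually torsion-free groups [KL1], and later characterized the minimax groups in $\mathcal U$ [KL2]. The only proofs of the full theorems that I know are those in [L]. The proof of Theorem B there uses:

- two theorems of Breen [Bre] on the homology of abelian groups and the derived functors of exterior powers;
- a theorem of Lennox and Robinson [LR] on the cohomology of nilpotent groups;
- a $p$-adic form of the boundedness theorem for Ext in [KL1], and a Černikov analogue deduced from it;
- near-splitting theorems for module extensions and for group extensions;
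- three lemmas that carry torsion-free covers across subgroups of finite index and finite submodules.

### What is new

We give a proof that uses none of these ingredients. Define a **$\pi$-series** of a group $G$ to be a chain of normal subgroups
$$1=G_0\le G_1\le\dots\le G_\ell=G$$
such that each $G_{i+1}/G_i$ is abelian and, under conjugation, is a quotient of a $\pi$-lattice for $G/G_{i+1}$. Groups in $\mathcal U$ have such a series almost by definition (Lemma 2).

A *Serre class* is a nonempty class of modules closed under submodules, quotients and extensions. A module over an integral domain $k$ is *bounded* if some nonzero element of $k$ annihilates it. Unadorned $\otimes$, $\Lambda$ and $\operatorname{Hom}$ are taken over $\mathbb Z$, with diagonal group actions.

**Theorem C.** *Let $G$ be a group with a $\pi$-series. Let $k$ be an integral domain and $\mathcal T$ a Serre class of $k$-modules containing all bounded modules. Let $X$ be a $kG$-module that is torsion-free of finite rank over $k$. If*
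$$H_0(G,M\otimes X)\in\mathcal T\quad\text{for every $\pi$-lattice }M,$$
*then $H_n(G,X)\in\mathcal T$ for all $n\ge0$.*

The hypothesis of Theorem B says that $\operatorname{Hom}_G(M,A)$ is a torsion group for every $\pi$-lattice $M$. This is the dual of a hypothesis of the above form, so Theorem B follows in a few lines. We never need to show that its hypothesis passes to quotients of $A$ or to subgroups of finite index. We also obtain a sharper conclusion.

**Supplement to Theorem B.** *Under the hypotheses of Theorem B, the $p$-primary component of $H^n(G,A)$ is finite for every $p\in\pi$.*

To my knowledge, Theorem C, the Supplement and the resulting proofs are new. Theorem C is in the spirit of the vanishing theorems for nilpotent groups of Dwyer [D] and Robinson [R2], and the individual devices are known. Step 1 of its proof is a Serre class argument as in [S], and Step 2 uses the tensor epimorphism familiar from [R1]. The use of annihilators follows Robinson's argument in [KL1, Proposition A]. The passage from bounded to finite in §5 is from [KL1], and $p$-adic duals already appear in [L].

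## 2. Preliminaries

We use four standard homological facts; see [Bro, Chapters III and V–VII].

**(F1)** For $Z\trianglelefteq\Gamma$ and a $k\Gamma$-module $B$, there is the Lyndon–Hochschild–Serre spectral sequence
$$E^2_{st}=H_s(\Gamma/Z,H_t(Z,B))\Longrightarrow H_{s+t}(\Gamma,B).$$
It is natural in the extension and the coefficients. If all $E^2_{st}$ lie in a Serre class, so do all $H_n(\Gamma,B)$.

**(F2)** If a torsion-free abelian group $L$ acts trivially on $B$, then $H_n(L,B)\cong\Lambda^nL\otimes B$, naturally in $L$ and $B$. The group $\Lambda^nL$ is torsion-free.

**(F3)** If $Z$ is abelian and $B$ is a $kZ$-module, multiplication by any $z\in Z$ induces the identity on $H_n(Z,B)$. Hence, if $u\in kZ$ annihilates $B$, its augmentation $\varepsilon(u)\in k$ annihilates $H_n(Z,B)$.

**(F4)** Let $D$ be an injective $k$-module and write $C^*=\operatorname{Hom}_k(C,D)$. For a $kG$-module $X$ and a $\mathbb ZG$-module $M$, tensor–hom adjunction and the exactness of $C\mapsto C^*$ give
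$$H_n(G,X)^*\cong H^n(G,X^*),\qquad H_0(G,M\otimes X)^*\cong\operatorname{Hom}_G(M,X^*).$$

We also recall two facts about abelian groups. If $M$ is torsion-free of finite rank, then $M/mM$ is finite for every $m\ge1$. An abelian $p$-group $C$ is Černikov if $C[p]=\{c\in C:pc=0\}$ is finite [R3, §4.3].

**Lemma 1.** *Submodules, torsion-free quotients, tensor products and exterior powers of $\pi$-lattices are $\pi$-lattices.*

*Proof.* The first two cases are clear. For the other two, it suffices to show that a torsion-free abelian group $M$ of finite rank $d$ has no section $\mathbb Z_{p^\infty}$ if and only if its localization $M\otimes\mathbb Z_{(p)}$ is finitely generated over $\mathbb Z_{(p)}$.

The latter property passes to sections and fails for $\mathbb Z_{p^\infty}$, which proves one direction. For the other, choose $\mathbb Z^d\le M\le\mathbb Q^d$. The $p$-component of $M/\mathbb Z^d$ lies in $(\mathbb Z_{p^\infty})^d$, so it is finite if it has no quasicyclic subgroup. Then $M\otimes\mathbb Z_{(p)}$ is finitely generated. ∎

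**Lemma 2.** *Every $G\in\mathcal U$ with spectrum $\pi$ has a $\pi$-series.*

*Proof.* Choose a free abelian normal subgroup $Q_0$ of finite index in $Q$. Concatenate the given series of $T$, the upper central series of $N/T$, the single factor $Q_0$, and the derived series of $Q/Q_0$.

The infinite factors in $T$ are as required, by the definition of $\mathcal U$. The upper central factors of the torsion-free nilpotent group $N/T$ are torsion-free [R3, 5.2.19]. Being sections of $G$, they are themselves $\pi$-lattices, as is $Q_0$. Every other factor $Z$ is finite abelian, so it is a quotient of the permutation module with basis the set $Z$. ∎

**Lemma 3.** *Let $F$ be a field and $\Gamma$ a group. If finite-dimensional $F\Gamma$-modules $V$ and $W$ have no common composition factor, then $1\in\operatorname{Ann}V+\operatorname{Ann}W$.*

*Proof.* Evaluation on a basis embeds $F\Gamma/\operatorname{Ann}V$ in $V^{\dim V}$, and likewise for $W$. A composition factor of $F\Gamma/(\operatorname{Ann}V+\operatorname{Ann}W)$ would therefore occur in both $V$ and $W$. So this quotient is zero. ∎

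## 3. Proof of Theorem C

Let $\mathcal B$ be the class of all $kG$-module quotients of the modules $M\otimes X$, where $M$ runs over the $\pi$-lattices. It contains $X$. It is closed under quotients and, by Lemma 1, under tensoring with $\pi$-lattices. We prove the following statement by descending induction on $i$.

> $(P_i)$ If $B\in\mathcal B$ and $G_i$ acts trivially on $B$, then $H_n(G/G_i,B)\in\mathcal T$ for all $n$.

The theorem follows from $(P_0)$. Statement $(P_\ell)$ holds because a quotient of $M\otimes X$ with trivial $G$-action is a quotient of $H_0(G,M\otimes X)$.

Assume $(P_{i+1})$, and put
$$\Gamma=G/G_i,\qquad Z=G_{i+1}/G_i,\qquad \Delta=G/G_{i+1}.$$
Choose an exact sequence of $\mathbb Z\Delta$-modules
$$0\to K\to L\to Z\to0\tag{1}$$
in which $L$, and hence $K$, is a $\pi$-lattice. Let $B\in\mathcal B$ be a $k\Gamma$-module.

**Step 1: the case where $Z$ acts trivially on $B$.**

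Let $\mathcal S$ be the class of $k\Delta$-modules $C$ such that $H_n(\Delta,C')\in\mathcal T$ for every $n$ and every quotient $C'$ of $C$. The long exact homology sequence shows that $\mathcal S$ is a Serre class. Indeed, a section $C_1/C_2$ of $C$ is the kernel of $C/C_2\twoheadrightarrow C/C_1$, and a quotient of an extension is an extension of quotients. By $(P_{i+1})$, every $k\Delta$-module in $\mathcal B$ lies in $\mathcal S$.

We claim that $H_n(Z,B)\in\mathcal S$. We use induction on $n$, for all $k\Delta$-modules $B\in\mathcal B$ at once. Regard (1) as a central extension of groups, with $L$ acting trivially on $B$. By (F2), its spectral sequence is
$$E^2_{st}=H_s(Z,\Lambda^tK\otimes B)\Longrightarrow\Lambda^{s+t}L\otimes B.$$
By naturality this is a spectral sequence of $k\Delta$-modules. The modules $\Lambda^tK\otimes B$ and $\Lambda^tL\otimes B$ lie in $\mathcal B$.

The submodule $E^\infty_{n0}$ of $E^2_{n0}=H_n(Z,B)$ is a quotient of $\Lambda^nL\otimes B$, so it lies in $\mathcal S$. The differentials give $E^2_{n0}/E^\infty_{n0}$ a finite filtration whose factors are sections of $E^2_{n-j,j-1}$ for $2\le j\le n$. These terms lie in $\mathcal S$ by induction. This proves the claim.

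In particular, $H_s(\Delta,H_t(Z,B))\in\mathcal T$ for all $s$ and $t$. By (F1), $H_n(\Gamma,B)\in\mathcal T$ for all $n$.

**Step 2: the quotients $B/I^dB$.**

Now allow any action of $Z$ on $B$, and let $I$ be the augmentation ideal of $kZ$. Each $I^jB$ is a $k\Gamma$-submodule, and $Z$ acts trivially on $B_j=I^jB/I^{j+1}B$. The rule $z\otimes b\mapsto(z-1)b$ defines an epimorphism of $k\Gamma$-modules $Z\otimes B_j\to B_{j+1}$. Thus $B_{j+1}$ is a quotient of $L\otimes B_j$.

Since $B_0\in\mathcal B$, every $B_j$ lies in $\mathcal B$. Step 1 and the long exact sequence give
$$H_n(\Gamma,B/I^dB)\in\mathcal T\qquad\text{for all }n\text{ and }d.$$

**Step 3: the submodule $I^dB$, for a suitable $d$.**

Write $B$ as a quotient of $M\otimes X$, and let $F$ be the fraction field of $k$. Since $M$ is flat over $\mathbb Z$, the module $M\otimes X$ embeds in $V=M\otimes(F\otimes_kX)$. This $F$-space is finite-dimensional, because $M\otimes\mathbb Q$ and all $M/pM$ are finite-dimensional. Let $d$ be the composition length of $V$ as an $FG_{i+1}$-module.

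Apply Lemma 3 to the trivial module $F$ and the direct sum of the nontrivial composition factors of $V$. After clearing denominators, we obtain $u\in kG_{i+1}$ that annihilates those factors and has $\varepsilon(u)\ne0$.

For each $g\in G_{i+1}$, the element $u(g-1)$ annihilates every composition factor of $V$. So any product of $d$ such elements annihilates $V$, and hence $B$. But $kG_{i+1}$ acts on $B$ through the commutative ring $kZ$. Therefore
$$u^dI^dB=0.$$
By (F3), $\varepsilon(u)^d$ annihilates every $H_t(Z,I^dB)$. By (F1), every $H_n(\Gamma,I^dB)$ is bounded, and so lies in $\mathcal T$.

Steps 2 and 3 and the long exact sequence prove $(P_i)$. ∎

The following well-known fact is a special case.

**Corollary 4.** *If $G$ has a $\pi$-series and $C$ is a finite $\mathbb ZG$-module, then all $H_n(G,C)$ and $H^n(G,C)$ are finite.*

*Proof.* By the long exact sequences we may assume that $pC=0$ for a prime $p$. Apply Theorem C with $k=\mathbb F_p$ and $\mathcal T$ the class of finite modules. Its hypothesis holds because $M\otimes C$ is finite. This settles homology, and (F4) with $D=\mathbb F_p$ and $X=C^*$ then settles cohomology. ∎

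## 4. Proof of Theorem B

By Lemma 2, $G$ has a $\pi$-series. The divisible part $A_0$ of $A$ is a submodule of finite index, and $H^n(G,A/A_0)$ is a finite $\omega$-group by Corollary 4. Abelian Černikov $\omega$-groups form a Serre class, and $A_0$ is the direct sum of finitely many primary components. We may therefore assume that $A\cong(\mathbb Z_{p^\infty})^d$ as a group, with $p\in\omega$.

Let $k=\mathbb Z_p$ be the ring of $p$-adic integers, and use (F4) with $D=\mathbb Z_{p^\infty}$. The module $X=A^*$ is free of rank $d$ over $k$, and $X^*\cong A$. Let $\mathcal T$ consist of the $k$-modules $C$ for which $C^*$ is a torsion group. This is a Serre class containing the bounded modules.

By hypothesis, every $G$-homomorphism from a $\pi$-lattice $M$ to $A$ has finite image. Thus
$$H_0(G,M\otimes X)^*\cong\operatorname{Hom}_G(M,A)$$
is torsion. By Theorem C, $H^n(G,A)\cong H_n(G,X)^*$ is torsion. Being a $\mathbb Z_p$-module, it is a $p$-group.

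Finally, the sequence $0\to A[p]\to A\xrightarrow{p}A\to0$ shows that $H^n(G,A)[p]$ is a quotient of $H^n(G,A[p])$, which is finite by Corollary 4. So $H^n(G,A)$ is a Černikov $p$-group. ∎

**Proof of the Supplement.** The same reduction applies, so keep this notation and suppose that $p\in\pi$. For a $\pi$-lattice $M$, put $P=\operatorname{Hom}_G(M,A)$. This $p$-group is Černikov, since $P[p]\le\operatorname{Hom}(M/pM,A[p])$ is finite.

The module $\mathbb Z[1/p]\otimes M$ is again a $\pi$-lattice, so
$$\operatorname{Hom}(\mathbb Z[1/p],P)\cong\operatorname{Hom}_G(\mathbb Z[1/p]\otimes M,A)$$
is torsion. Hence $P$ contains no copy of $\mathbb Z[1/p]/\mathbb Z$, and so $P$ is finite.

Now apply Theorem C with $\mathcal T$ the class of modules whose duals are bounded. It shows that the Černikov group $H^n(G,A)$ is bounded, hence finite. ∎

The restriction to $p\in\pi$ is necessary. For $p\notin\pi$, the trivial module $\mathbb Z_{p^\infty}$ satisfies the hypothesis of Theorem B and has infinite $H^0$.

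## 5. Proof of Theorem A

Again $G$ has a $\pi$-series. It suffices to prove that the groups in question are bounded over $\mathbb Z$. Indeed, if $m\ge1$ annihilates $H^n(G,A)$, then the sequence $0\to A\xrightarrow{m}A\to A/mA\to0$ embeds it in $H^n(G,A/mA)$, which is finite by Corollary 4. The same holds for homology.

**Annihilators.** We first prove the following, where annihilators are taken in $\mathbb ZG$:
$$\operatorname{Ann}A+\operatorname{Ann}M\ \text{ contains a positive integer, for every $\pi$-lattice }M.\tag{2}$$

Put $V=\mathbb Q\otimes A$. Then $\operatorname{Hom}_G(M,V)=0$ for every $\pi$-lattice $M$, because a nonzero image would meet $A$ in a nonzero $\pi$-lattice.

Let $W$ be a $\mathbb QG$-submodule of $V$. Take $k=D=\mathbb Q$ and $X=M\otimes W^*$, so that $X^*\cong\operatorname{Hom}(M,W)$. For every $\pi$-lattice $M'$,
$$H_0(G,M'\otimes X)^*\cong\operatorname{Hom}_G(M'\otimes M,W)=0.$$
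Theorem C with $\mathcal T=\{0\}$, together with (F4), gives $H^1(G,\operatorname{Hom}(M,W))=0$. The exact sequence
$$0\to\operatorname{Hom}(M,W)\to\operatorname{Hom}(M,V)\to\operatorname{Hom}(M,V/W)\to0$$
now shows that $\operatorname{Hom}_G(M,V/W)=0$.

Thus no $\pi$-lattice maps nontrivially to a composition factor of $V$. On the other hand, each composition factor $U/U'$ of $\mathbb Q\otimes M$ receives a nonzero map from the $\pi$-lattice $M\cap U$. So $V$ and $\mathbb Q\otimes M$ have no common composition factor. Lemma 3 gives (2) on clearing denominators.

From now on we use Theorem C with $k=\mathbb Z$ and $\mathcal T$ the class of bounded groups.

**Homology.** Regard a $\pi$-lattice $M$ as a right module by $xg=g^{-1}x$, and let $J$ be the annihilator of this right module. Evaluation on a maximal independent subset of $M$ embeds the additive group of $\mathbb ZG/J$ in a finite power of $M$. So the left module $\mathbb ZG/J$ is a $\pi$-lattice, with annihilator $J$.

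By (2), some positive integer lies in $\operatorname{Ann}A+J$. It annihilates $M\otimes_{\mathbb ZG}A=H_0(G,M\otimes A)$. By Theorem C, every $H_n(G,A)$ is bounded.

**Cohomology.** The ring $R=\mathbb ZG/\operatorname{Ann}A$ embeds in $\operatorname{End}_{\mathbb Q}V$, so it is torsion-free of finite rank. Let $X$ be $R$ with the action $g\cdot r=rg^{-1}$. For every $\pi$-lattice $M$, the group $H_0(G,M\otimes X)\cong R\otimes_{\mathbb ZG}M$ is bounded, by (2).

By Theorem C and (F4), $H^n(G,\operatorname{Hom}(R,D))$ is bounded for every $n$ and every divisible abelian group $D$. Here $G$ acts through the left $R$-module structure $(sf)(r)=f(rs)$.

Given any left $R$-module $C$, choose a divisible abelian group $D\supseteq C$. The map $c\mapsto(r\mapsto rc)$ embeds $C$ in the $R$-module $\operatorname{Hom}(R,D)$. If $C'$ is the cokernel, we have an exact sequence
$$H^{n-1}(G,C')\to H^n(G,C)\to H^n(G,\operatorname{Hom}(R,D)),$$
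where $H^{-1}=0$. By induction on $n$, the group $H^n(G,C)$ is bounded for every $R$-module $C$. Taking $C=A$ completes the proof. ∎

**Remark on the definition of $\mathcal U$.** In [L], the covering modules in condition 2 are called "torsion-free and $\pi$-spectral". Finite rank is understood: it is part of the term "$\pi$-spectral" in [KL1], and it is explicit where the condition is used [L, Proposition 3.7].

Finite rank is automatic unless $\pi$ is the set of all primes, and in that case Theorem B would be false without it. To see this, let $t$ act on $A=\mathbb Z_{p^\infty}$ as a transcendental $p$-adic unit, and put $G=\mathbb Q\times(A\rtimes\langle t\rangle)$. Then $A$ is a quotient of a free $\mathbb Z\langle t\rangle$-module but of no $\pi$-lattice, and $H^1(G,A)$ maps onto $\operatorname{Hom}(A,A)\cong\mathbb Z_p$ by restriction.
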